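\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\Sch}{\mathscr S}
\newcommand{\one}{\mathbf 1}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Self-similar Navier--Stokes solutions: a short proof]
{Forward self-similar solutions of the Navier--Stokes equations: a short proof of existence, regularity and sharp decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

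\begin{abstract}
Lai, Miao and Zheng proved that every divergence-free field $u_0=\sigma(x/|x|)/|x|$ with $\sigma$ Lipschitz generates a forward self-similar Navier--Stokes flow in $\R^n$, $3\le n\le5$. For $n=4$ they showed that its profile is smooth and differs from the heat profile by $O(|x|^{-3}\log|x|)$, and by $O(|x|^{-3})$ if $\sigma\in C^{1,\gamma}$. We give a short, self-contained proof of these theorems. Existence follows from the Galerkin scheme of Bradshaw and Tsai. Regularity follows from one difference quotient estimate, and decay from a quadratic recursion for the tail of an unweighted Lebesgue norm. Maximal regularity, Muckenhoupt weights and summation over frequencies are not needed. The proof also shows that the logarithm is absent for all Lipschitz $\sigma$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the incompressible Navier--Stokes equations
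\begin{equation}\label{NS}
\left.\begin{aligned}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p&=0\\
\dv u&=0
\end{aligned}\right\}\quad\text{in }\R^n\times(0,\infty),
\end{equation}
with a divergence-free initial velocity of the form
\begin{equation}\label{data}
u(x,0)=u_0(x)=\frac{\sigma(x/|x|)}{|x|},\qquad \sigma\in W^{1,\infty}(\mathbb S^{n-1}).
\end{equation}
Any other viscosity $\nu>0$ is recovered by passing to $\nu u(x,\nu t)$. Both the equations and the datum are unchanged by the scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$. A solution with the same symmetry is called \emph{forward self-similar}. It has the form
\begin{equation}\label{ansatz}
u(x,t)=\frac1{\sqrt t}\,U\Big(\frac x{\sqrt t}\Big),\qquad
p(x,t)=\frac1t\,P\Big(\frac x{\sqrt t}\Big),
\end{equation}
and its profile solves the Leray system
\begin{equation}\label{Leray}
\LL U+U\cdot\nabla U+\nabla P=0,\quad \dv U=0,\qquad
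\LL:=-\Delta-\tfrac12x\cdot\nabla-\tfrac12 .
\end{equation}

In three dimensions, such solutions were first obtained for large data by Jia and \v Sver\'ak \cite{JS}. Korobkov and Tsai \cite{KT} and Bradshaw and Tsai \cite{BT} later solved \eqref{Leray} by energy methods. Brandolese's expansion for small data \cite{Br} identifies $|x|^{-3}$ as the natural decay rate of $U-e^\Delta u_0$. For large data in $\R^3$, this rate was reached up to a logarithm by Tsai \cite{Ts} when $\sigma\in C^{1,\gamma}$, and by Lai, Miao and Zheng \cite{LMZ19} when $\sigma$ is Lipschitz. The logarithm was removed for $\sigma\in C^{1,1}$ in \cite{LMZ21}, and for $\sigma\in C^{1,\gamma}$ by Bradshaw and Phelps \cite{BP}.

In \cite{LMZ}, Lai, Miao and Zheng proved existence for $3\le n\le 5$, together with smoothness and decay for $n=4$, where the energy space is critical for \eqref{Leray}. Lai, Zhang and Zheng \cite{LZZ} have since constructed smooth profiles for all $n\ge5$ and $\sigma\in C^3$. They use artificial compressibility, a maximum principle for a Bernoulli function, head-pressure regularity theory in $\R^{n+1}$ and $A_2$-weighted estimates. Their theorem does not cover $n=4$ or Lipschitz data.

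Our purpose is to prove the two main theorems of \cite{LMZ} by elementary means.

\subsection{Existence for $3\le n\le5$}

Put $U_0=e^\Delta u_0$. Since $e^{t\Delta}u_0$ is self-similar, $\LL U_0=0$. If $\PP$ denotes the Leray projection, the equation for $V=U-U_0$ is
\begin{equation}\label{V}
\LL V+\PP\dv(U\otimes U)=0,\qquad U=U_0+V .
\end{equation}
For $3\le n\le5$ we have $U_0\in L^6$ (Lemma \ref{lem:U0}) and $H^1\subset L^3$. Thus $U\otimes U\in L^{3/2}+L^3$ whenever $V\in H^1$, and the following definition makes sense.

\begin{definition}\label{def}
A \emph{weak solution} of \eqref{V} is a divergence-free field $V\in H^1(\R^n)$ that satisfies \eqref{V} in $\Sch'(\R^n)$. Its pressure is $P=\sum_{i,j}\mathscr R_i\mathscr R_j(U_iU_j)$, where $\mathscr R_i$ are the Riesz transforms.
\end{definition}

The pair $(U,P)$ then solves \eqref{Leray} in distributions. The operator $\LL$ is coercive in $H^1$ for $n>2$, and $U_0$ becomes small once a large ball is cut out. These two facts give an a priori bound for data of any size. This observation, and its use with Galerkin's method and Brouwer's theorem, are due to Bradshaw and Tsai \cite[Lemma 2.5 and Section 5.2]{BT}; a variant is used in \cite{LMZ}. We claim no new idea for this part. We only choose the test fields so that neither an exhaustion by balls nor a separate construction of the pressure is required.

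\begin{theorem}[{cf.\ \cite[Theorem 1.2]{LMZ}}]\label{thm:exist}
Let $3\le n\le5$, and let $u_0$ be a divergence-free field of the form \eqref{data}. Then \eqref{V} has a weak solution $V$. The pair \eqref{ansatz} solves \eqref{NS} in distributions, $u(t)\to u_0$ in $L^2_{\rm loc}$ as $t\to0$, and for all $t>0$
\begin{equation}\label{norms}
\|u(t)-e^{t\Delta}u_0\|_2=t^{\frac{n-2}4}\|V\|_2,\qquad
\|\nabla(u(t)-e^{t\Delta}u_0)\|_2=t^{\frac{n-4}4}\|\nabla V\|_2 .
\end{equation}
\end{theorem}

\subsection{Regularity and decay for $n=4$}

Most of \cite{LMZ} is devoted to this case. Regularity is derived there from a $W^{2,q}$ theory for $\LL$, built on parabolic maximal regularity, together with a compactness lemma and a two-parameter approximation. Decay is derived from $A_p$-weighted estimates, a further approximation, and a decomposition of the pressure into three frequency ranges. We replace all of this by three steps.

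First, we apply the energy identity to $V(\cdot+h)-V$. The only critical term is absorbed by cutting $|\nabla V|$ at a large height. This gives $V\in H^2\subset L^{10}$.

Second, Duhamel's formula gives $|V|\lesssim\KK(|U|^2)$ for an explicit positive operator $\KK$. From this, the tail $m(r)=\|V\|_{L^{10}(|x|\ge r)}$ satisfies
\[
m(2r)\le C\big(r^{-1}+m(r)^2\big).
\]
Since $m(r)\to0$, the square can be absorbed, and $|V|\lesssim|x|^{-2}$ follows. The quantity $m(r)$ is finite from the start, which is why no approximation is needed.

Third, the only part of the nonlinearity that still requires attention is $N=U_0\cdot\nabla U_0$. Its divergence contains no second derivatives of $U_0$, so it is $O(|x|^{-4})$ even for Lipschitz $\sigma$. This yields $|\PP N|\lesssim|x|^{-3}$, with no logarithm.

\begin{theorem}[{cf.\ \cite[Theorem 1.5]{LMZ}}]\label{thm:main}
Let $n=4$, let $u_0$ be as in Theorem \ref{thm:exist}, and let $V$ be any weak solution of \eqref{V}. Then the velocity in \eqref{ansatz} satisfies
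\[
u\in \mathrm{BC}_{\rm w}\big([0,\infty);L^{4,\infty}_\sigma(\R^4)\big)\cap C^\infty\big(\R^4\times(0,\infty)\big),
\]
and for all $x\in\R^4$ and $t>0$
\begin{equation}\label{decay}
|u(x,t)|\le\frac C{|x|+\sqrt t},\qquad
|u(x,t)-e^{t\Delta}u_0(x)|\le\frac{Ct}{(|x|+\sqrt t)^3}.
\end{equation}
If $\sigma\in C^{1,\gamma}(\mathbb S^3)$ with $0<\gamma\le1$, then also
\begin{equation}\label{dyadic}
\sup_{x\in\R^4}\,(|x|+\sqrt t)^{3+\gamma}\,\big|\dot\Delta_j\big(u(t)-e^{t\Delta}u_0\big)(x)\big|\le Ct\,2^{-j\gamma}
\qquad(j\in\mathbb Z,\ t>0).
\end{equation}
The constants may depend on $\sigma$, $\gamma$ and $V$, but not on $x$, $t$ or $j$.
\end{theorem}

\begin{remark}
In \cite{LMZ}, the second bound in \eqref{decay} carries the factor $\log(2+|x|/\sqrt t)$ unless $\sigma\in C^{1,\gamma}$. As far as we know, its removal for Lipschitz $\sigma$ is new. We have also corrected two powers of $t$. The second exponent in \eqref{norms} is printed in \cite{LMZ} as $(n-2)/4$, and \eqref{dyadic} is printed without the factor $t$. The statements agree at $t=1$, and self-similarity then forces the powers given here.
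\end{remark}

\begin{remark}
The individual devices have a history. Difference quotients are Nirenberg's method, and splitting a critical coefficient into a bounded part and a small part is the device of Brezis and Kato \cite{BK}. For steady flows in four dimensions, regularity is due to Gerhardt \cite{Ge}. Absorbing a small tail in a convolution equation is familiar from the theory of solitary waves \cite{BL}. Improving a known decay rate through the Oseen kernel is standard \cite{Br,JS,Ts}. The extra regularity of the pressure behind the third step is well known for the Euler equations; see for example \cite{CD}. For \eqref{dyadic} we keep the idea of \cite{LMZ}, which is to pair a weighted H\"older bound on $N$ with the vanishing mean of the dyadic kernel.
\end{remark}

\paragraph{\bf Notations}
We write $\jx=(1+|x|^2)^{1/2}$, $B_r=\{|x|<r\}$, $\|\cdot\|_q$ for the norm of $L^q(\R^n)$, and $(f,g)=\int f\cdot g$. The relation $a\lesssim b$ means $a\le Cb$, where $C$ is independent of the points, times and scales involved. We fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and set $\chi_R=\chi(\cdot/R)$. The space $L^{4,\infty}_\sigma$ consists of the divergence-free fields in $L^{4,\infty}=(L^{4/3,1})^*$, and $\mathrm{BC}_{\rm w}$ means bounded and weak-$*$ continuous.

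No result of the papers cited above is used. We rely only on textbook facts: the theorems of Sobolev, Rellich and Brouwer, the $L^q$ boundedness of the Riesz transforms for $1<q<\infty$, Duhamel's formula in $L^2$, interior $H^k$ regularity for the Laplacian, and the algebra property of $H^k\cap L^\infty$.

\section{Preliminaries}

\subsection{Kernel bounds}
All our kernels will be compared with
\[
\omega_\lambda(x)=\lambda(\lambda+|x|)^{-n-1}=\lambda^{-n}\omega_1(x/\lambda),\qquad\lambda>0 .
\]
The heat kernel satisfies $\Phi_\tau\lesssim\omega_{\sqrt\tau}$ and $|\nabla^k\Phi_\tau(x)|\lesssim(\sqrt\tau+|x|)^{-n-k}$. Inserting the latter in $e^{\tau\Delta}\PP=e^{\tau\Delta}+\int_\tau^\infty\nabla\dv e^{s\Delta}\dd s$ gives the classical Oseen bound
\begin{equation}\label{oseen}
|e^{\tau\Delta}\PP\dv F|\lesssim\tau^{-1/2}\,\omega_{\sqrt\tau}*|F|,\qquad F\in L^q,\ 1<q<\infty .
\end{equation}

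The next bound is needed only for \eqref{dyadic}. Let $\psi\in C_c^\infty(\R^n\setminus\{0\})$ be the Littlewood--Paley symbol, so that $\dot\Delta_j=\psi(2^{-j}D)$. For $\lambda>0$ and $\tau\ge0$, let $k_{\lambda,\tau}$ be the kernel of $\psi(\lambda D)e^{\tau\Delta}\PP$. In the variable $\eta=\lambda\xi$, its symbol is $\psi(\eta)e^{-\tau|\eta|^2/\lambda^2}(I-\eta\otimes\eta/|\eta|^2)$. This function is supported in a fixed annulus, and each of its derivatives is $O(e^{-c\tau/\lambda^2})$ for a fixed $c>0$. Hence, for $0\le\gamma\le1$,
\begin{equation}\label{k}
\int k_{\lambda,\tau}=0,\qquad
|x|^\gamma|k_{\lambda,\tau}|\lesssim\lambda^\gamma\omega_\lambda,\qquad
|\nabla k_{\lambda,\tau}|\lesssim\lambda^{-1}e^{-c\tau/\lambda^2}\omega_\lambda .
\end{equation}

\subsection{Two elementary lemmas}

\begin{lemma}\label{lem:conv}
For $f\ge0$, $\lambda>0$ and $x\ne0$,
\begin{equation}\label{split}
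(\omega_\lambda*f)(x)\lesssim\omega_\lambda(x)\int_{|y|<|x|/2}f(y)\dd y+\sup_{|y|\ge|x|/2}f(y).
\end{equation}
In particular, $(\omega_\lambda*|\cdot|^{-\alpha})(x)\lesssim|x|^{-\alpha}$ for $0\le\alpha<n$, uniformly in $\lambda$.
\end{lemma}

\begin{proof}
For $|y|<|x|/2$ we have $\omega_\lambda(x-y)\le2^{n+1}\omega_\lambda(x)$. For the remaining $y$, use $\|\omega_\lambda\|_1=\|\omega_1\|_1$. The last claim follows since $\omega_\lambda(x)\le|x|^{-n}$.
\end{proof}

\begin{lemma}\label{lem:U0}
Let $n\ge3$ and $N=U_0\cdot\nabla U_0$. Then
\begin{equation}\label{U0}
|U_0|\lesssim\jx^{-1},\quad|\nabla U_0|\lesssim\jx^{-2},\quad
|N|\lesssim\jx^{-3},\quad|\dv N|\lesssim\jx^{-4}.
\end{equation}
If $n=4$ and $\sigma\in C^{1,\gamma}$ with $0<\gamma\le1$, then for all $x,y\neq0$
\begin{equation}\label{Nholder}
|N(x)-N(y)|\lesssim\frac{|x-y|^\gamma}{|x|^\gamma}\big(|x|^{-3}+|y|^{-3}\big).
\end{equation}
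\end{lemma}

\begin{proof}
Let $(f,a)$ be $(u_0,1)$ or $(\nabla u_0,2)$, so that $|f|\lesssim|x|^{-a}$ with $a<n$. The function $\Phi_1*f$ is smooth, and it is $O(|x|^{-a})$ by Lemma \ref{lem:conv}. This gives the first three bounds. The fourth holds because $\dv U_0=0$ implies $\dv N=\sum_{i,j}\partial_iU_{0,j}\,\partial_jU_{0,i}$.

If $\sigma\in C^{1,\gamma}$, then
\[
|f(x)-f(y)|\lesssim|x-y|^\gamma\big(|x|^{-a-\gamma}+|y|^{-a-\gamma}\big).
\]
For $|x-y|\le|x|/2$ this follows by scaling to $|x|=1$. Otherwise $|x|,|y|\le3|x-y|$, and it follows from the size bound on $f$. Now replace $(x,y)$ by $(x-z,y-z)$ and integrate against $\Phi_1(z)$. Since $a+\gamma<4$, Lemma \ref{lem:conv} shows that $\Phi_1*f$ obeys the same inequality. Together with \eqref{U0}, this gives \eqref{Nholder} for the product $N$ when $|x-y|\le|x|/2$. When $|x-y|>|x|/2$, the size bound on $N$ suffices.
\end{proof}

\section{The linear system}

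\subsection{Energy identity and representation formula}

\begin{lemma}\label{lem:energy}
If $W\in H^1(\R^n)$ and $\LL W\in H^{-1}(\R^n)$, then
\[
\langle\LL W,W\rangle=\|\nabla W\|_2^2+\tfrac{n-2}4\|W\|_2^2 .
\]
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{align*}
\langle\LL W,\chi_RW\rangle={}&\int\chi_R\Big(|\nabla W|^2+\tfrac{n-2}4|W|^2\Big)\\
&+\int\Big((\nabla\chi_R\cdot\nabla W)\cdot W+\tfrac14(x\cdot\nabla\chi_R)|W|^2\Big).
\end{align*}
Let $R\to\infty$. Then $\chi_RW\to W$ in $H^1$. The last integral tends to zero, because $\nabla\chi_R$ and $x\cdot\nabla\chi_R$ are uniformly bounded and vanish on $B_R$.
\end{proof}

In the rest of this section $n=4$. For $G\in L^2(\R^4)$ we set
\[
\LL^{-1}G=\int_0^1e^{(1-s)\Delta}\big[s^{-3/2}G(\cdot/\sqrt s)\big]\dd s .
\]
The bracket has $L^2$ norm $s^{-1/2}\|G\|_2$, so the integral converges in $L^2$.

\begin{lemma}\label{lem:rep}
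If $V,G\in L^2(\R^4)$ and $\LL V=G$, then $V=\LL^{-1}G$.
\end{lemma}

\begin{proof}
The functions $v(t)=t^{-1/2}V(\cdot/\sqrt t)$ and $g(t)=t^{-3/2}G(\cdot/\sqrt t)$ belong to $C((0,\infty);L^2)$ and satisfy $\partial_tv-\Delta v=g$. Apply Duhamel's formula on $[\varepsilon,1]$ and let $\varepsilon\to0$, noting that $\|v(\varepsilon)\|_2=\varepsilon^{1/2}\|V\|_2$.
\end{proof}

\subsection{Pointwise estimates}
Define a positive linear operator by
\[
\KK f=\int_0^1(1-s)^{-1/2}\,\omega_{\sqrt{1-s}}*f_s\dd s,\qquad f_s=s^{-1}f(\cdot/\sqrt s).
\]
Since $s^{-3/2}(\PP\dv F)(\cdot/\sqrt s)=\PP\dv F_s$, the bound \eqref{oseen} gives
\begin{equation}\label{dom}
|\LL^{-1}\PP\dv F|\lesssim\KK|F|\qquad\text{whenever }F\in L^5,\ \dv F\in L^2 .
\end{equation}

\begin{proposition}\label{prop:K}
The operator $\KK$ has the following properties.
\begin{enumerate}
\item[(i)] $\|\KK f\|_{10}+\|\KK f\|_\infty\lesssim\|f\|_5$.
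\item[(ii)] If $f$ vanishes outside $B_r$, then $|\KK f(x)|\lesssim|x|^{-5}\|f\|_1$ for $|x|\ge2r$.
\item[(iii)] $\KK(|\cdot|^{-\alpha})(x)\lesssim|x|^{-\alpha}$ for $0<\alpha<4$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $\lambda\le1$ and $5\le q\le\infty$, Young's inequality gives $\|\omega_\lambda*f_s\|_q\lesssim\lambda^{-4/5}\|f_s\|_5$. Moreover $\|f_s\|_5=s^{-3/5}\|f\|_5$, and $\int_0^1(1-s)^{-9/10}s^{-3/5}\dd s<\infty$.

(ii) For $s\le1$ the function $f_s$ also vanishes outside $B_r$, and $\|f_s\|_1=s\|f\|_1$. For $y\in B_r$ we have $(1-s)^{-1/2}\omega_{\sqrt{1-s}}(x-y)\le|x-y|^{-5}\le32|x|^{-5}$.

(iii) Here $f_s=s^{\alpha/2-1}|\cdot|^{-\alpha}$. Apply Lemma \ref{lem:conv} and integrate in $s$.
\end{proof}

The next proposition is what removes the logarithm.

\begin{proposition}\label{prop:N}
Let $N$ be a smooth vector field on $\R^4$ with $|N|\lesssim\jx^{-3}$ and $|\dv N|\lesssim\jx^{-4}$. Then
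\[
|\PP N(x)|+|\LL^{-1}\PP N(x)|\lesssim|x|^{-3}.
\]
\end{proposition}

\begin{proof}
Let $\Gamma=(4\pi^2|x|^2)^{-1}$ be the fundamental solution of $-\Delta$. The identity
\[
\PP N=N+\nabla\Gamma*\dv N
\]
holds for $\chi_RN$ in place of $N$. It passes to the limit $R\to\infty$, since $\chi_RN\to N$ in $L^2$ and $|\dv(\chi_RN)|\lesssim\jx^{-4}$ uniformly for $R\ge1$.

Fix $x\ne0$, put $\rho=|x|/4$, and write $N=\chi_\rho N+(1-\chi_\rho)N$. The first piece is supported in $B_{|x|/2}$, and there we integrate by parts. The divergence of the second piece vanishes on $B_\rho$ and is $O(|y|^{-4})$. Therefore
\[
|(\nabla\Gamma*\dv N)(x)|\lesssim
\int_{|y|<|x|/2}\frac{\mathrm dy}{|x-y|^4|y|^3}+\int_{|y|>|x|/4}\frac{\mathrm dy}{|x-y|^3|y|^4}=\frac C{|x|^3},
\]
because both integrals converge and are radial and homogeneous of degree $-3$ in $x$. This bounds $\PP N$. It follows that $|s^{-3/2}(\PP N)(x/\sqrt s)|\lesssim|x|^{-3}$ uniformly in $s$, and Lemma \ref{lem:conv} bounds $\LL^{-1}\PP N$.
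\end{proof}

\section{The Leray system: existence, regularity and decay}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $X=\{\PP\zeta:\zeta\in\Sch(\R^n;\R^n)\}$. The elements of $X$ are divergence-free and lie in $W^{k,q}$ for all $k$ and all $1<q<\infty$. The projection $\PP$ commutes with derivatives and with dilations, hence with $x\cdot\nabla$. It therefore commutes with $\LL$ and with the adjoint $\LL^*=-\Delta+\frac12x\cdot\nabla+\frac{n-1}2$, and both operators preserve $X$.

Put
\[
\varphi=\PP(\chi_RU_0)\in X,\qquad A=U_0-\varphi=\PP\big((1-\chi_R)U_0\big).
\]
Since $n<6$, \eqref{U0} gives $U_0\in L^6$ and $\nabla U_0\in L^3$. Thus $\|A\|_6\to0$ as $R\to\infty$, and we fix $R$ so large that $\|A\|_6\|W\|_3\le\frac18\|W\|_{H^1}$ for all $W\in H^1$. Also $\nabla A\in L^3$, so
\[
f:=\LL A+A\cdot\nabla A=-\LL\varphi+A\cdot\nabla A\in L^2 .
\]
For $W\in X$, let
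\begin{align*}
E(W)&=\LL(A+W)+(A+W)\cdot\nabla(A+W)\\
&=\LL W+(A+W)\cdot\nabla W+W\cdot\nabla A+f .
\end{align*}
The transport term $(A+W)\cdot\nabla W$ is orthogonal to $W$. Lemma \ref{lem:energy} and an integration by parts give
\begin{align*}
(E(W),W)&=\|\nabla W\|_2^2+\tfrac{n-2}4\|W\|_2^2-(W\cdot\nabla W,A)+(f,W)\\
&\ge\tfrac18\|W\|_{H^1}^2-\|f\|_2\|W\|_{H^1}.
\end{align*}
This is positive when $\|W\|_{H^1}=\rho:=8\|f\|_2+1$.

Let $(\zeta_k)$ be a dense sequence in $\Sch(\R^n;\R^n)$, and give $X_m=\operatorname{span}(\PP\zeta_1,\dots,\PP\zeta_m)$ the $H^1$ inner product. The functionals $(E(W),\cdot)$ define a continuous vector field on $X_m$ that points outward on the sphere of radius $\rho$. By Brouwer's theorem it has a zero $W_m$ with $\|W_m\|_{H^1}\le\rho$. With $V_m=W_m-\varphi$ and $U_m=U_0+V_m=A+W_m$, this means
\begin{equation}\label{galerkin}
(V_m,\LL^*\zeta_k)=(U_m\otimes U_m,\nabla\PP\zeta_k),\qquad k\le m ,
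\end{equation}
where we used $\LL U_0=0$ and $\PP\LL V_m=\LL V_m$.

Along a subsequence, $V_m\to V$ weakly in $H^1$ and strongly in $L^2_{\rm loc}$, and $\dv V=0$. Since $(V_m)$ is bounded in $L^3$, we get $V_m\otimes V_m\rightharpoonup V\otimes V$ in $L^{3/2}$ and $V_m\otimes U_0\rightharpoonup V\otimes U_0$ in $L^2$. So \eqref{galerkin} holds for $V$ and every $\zeta_k$, and by density for every $\zeta\in\Sch$. This is \eqref{V}.

A change of variables turns \eqref{Leray} into \eqref{NS}. The identities \eqref{norms} follow from
\begin{equation}\label{v}
u(t)-e^{t\Delta}u_0=t^{-1/2}V(\cdot/\sqrt t).
\end{equation}
Finally, $e^{t\Delta}u_0\to u_0$ pointwise away from the origin as $t\to0$, and $|e^{t\Delta}u_0|\lesssim|x|^{-1}\in L^2_{\rm loc}$. With \eqref{norms}, this gives $u(t)\to u_0$ in $L^2_{\rm loc}$.
\end{proof}

\begin{remark}
For $n=3$ it is enough that $\sigma\in L^\infty$, as noted in \cite{LMZ}. In that case $U_0$ and $\nabla U_0=\nabla\Phi_1*u_0$ are $O(\jx^{-1})$. Hence $A,\nabla A\in L^4$, and again $f\in L^2$.
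\end{remark}

\begin{remark}
Definition \ref{def} includes every solution of \eqref{Leray} with $U-U_0\in H^1$ and an arbitrary distributional pressure, in particular those of \cite{LMZ}. For such a solution, the left side $Z$ of \eqref{V} is a tempered distribution with zero divergence and zero curl. It is therefore harmonic, hence a polynomial. Since $V\in L^2$ and $U\otimes U\in L^{3/2}+L^3$, we have $Z(R\,\cdot)\to0$ in $\Sch'$ as $R\to\infty$. Thus $Z=0$.
\end{remark}

\subsection{Regularity}
From now on $n=4$, and $V$ is any weak solution of \eqref{V}.

\begin{proposition}\label{prop:reg}
We have $V\in H^2\cap L^\infty$ and $U,P\in C^\infty$. Moreover,
\begin{equation}\label{mild}
V=-\LL^{-1}\PP\dv(U\otimes U),\qquad|V|\lesssim\KK(|U|^2).
\end{equation}
\end{proposition}

\begin{proof}
Write \eqref{V} as
\[
\LL V=-\PP(V\cdot\nabla V+g),\qquad g=U_0\cdot\nabla V+V\cdot\nabla U_0+N ,
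\]
where $g\in L^2$ by \eqref{U0}. For $h\in\R^4$ let $f^h=f(\cdot+h)$ and $W=V^h-V$. Since $\LL(V^h)=(\LL V)^h+\frac12h\cdot\nabla V^h$,
\[
\LL W=\tfrac12h\cdot\nabla V^h-\PP\big(V^h\cdot\nabla W+W\cdot\nabla V+g^h-g\big).
\]
Because $H^1(\R^4)\subset L^4$, the right side lies in $L^2+L^{4/3}\subset H^{-1}$, and $(V^h\cdot\nabla W,W)=0$ by density. We also have
\[
\|W\|_2\le|h|\,\|\nabla V\|_2,\qquad
|(g^h-g,W)|=|(g,W^{-h}-W)|\le|h|\,\|g\|_2\|\nabla W\|_2 .
\]
As $\PP W=W$, Lemma \ref{lem:energy} yields
\[
\|\nabla W\|_2^2\le\tfrac12|h|^2\|\nabla V\|_2^2+|h|\,\|g\|_2\|\nabla W\|_2+\int|\nabla V||W|^2 .
\]
Since $\nabla V\in L^2$, Sobolev's inequality lets us fix $M$, independently of $h$, so that
\begin{align*}
\int|\nabla V||W|^2&\le M\|W\|_2^2+\big\|\one_{\{|\nabla V|>M\}}\nabla V\big\|_2\|W\|_4^2\\
&\le M|h|^2\|\nabla V\|_2^2+\tfrac12\|\nabla W\|_2^2 .
\end{align*}
Hence $\|\nabla W\|_2\lesssim|h|$ for all $h$, which means $V\in H^2$.

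Now $\nabla V\in L^4$, so $\dv(U\otimes U)=V\cdot\nabla V+g\in L^2$. Also $U\in L^{10}$, by \eqref{U0} and $H^2\subset L^{10}$. Lemma \ref{lem:rep} and \eqref{dom} give \eqref{mild}, and Proposition \ref{prop:K}(i) gives $V\in L^\infty$.

Finally, suppose that $U\in H^k_{\rm loc}$ for some $k\ge1$. Since $U$ is bounded, $U\otimes U\in H^k_{\rm loc}$. The equations
\[
-\Delta P=\dv\dv(U\otimes U),\qquad
-\Delta U=\tfrac12(U+x\cdot\nabla U)-\dv(U\otimes U)-\nabla P
\]
give first $P\in H^k_{\rm loc}$ and then $U\in H^{k+1}_{\rm loc}$. By induction, $U$ and $P$ are smooth.
\end{proof}

\subsection{Decay estimates}

\subsubsection{The sharp pointwise estimate}

\begin{proposition}\label{prop:decay}
We have $|V(x)|\lesssim\jx^{-3}$.
\end{proposition}

\begin{proof}
Since $V$ is bounded, only large $|x|$ matter. For $r\ge1$ put $m(r)=\|V\|_{L^{10}(\R^4\setminus B_r)}$. By \eqref{U0},
\[
|U|^2\lesssim|x|^{-2}+\one_{B_r}|V|^2+\one_{\R^4\setminus B_r}|V|^2 .
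\]
Insert this in \eqref{mild}. Apply Proposition \ref{prop:K}(iii) to the first term, and Proposition \ref{prop:K}(ii) with $V\in L^2$ to the second. We obtain, uniformly in $r\ge1$,
\[
|V(x)|\lesssim|x|^{-2}+\KK\big(\one_{\R^4\setminus B_r}|V|^2\big)(x)\qquad\text{for }|x|\ge2r .
\]
Now take the $L^{10}$ and $L^\infty$ norms over $|x|\ge2r$. The $L^{10}$ norm of $|x|^{-2}$ there is $Cr^{-8/5}\le Cr^{-1}$. So Proposition \ref{prop:K}(i) gives a constant $C_0$ such that
\begin{equation}\label{rec}
m(2r)\le C_0\big(r^{-1}+m(r)^2\big),\qquad
\sup_{|x|\ge2r}|V(x)|\le C_0\big(r^{-2}+m(r)^2\big).
\end{equation}
As $m$ decreases to zero, there is $r_0\ge1$ with $C_0m(r)\le\frac14$ for $r\ge r_0$. For such $r$, the function $a(r)=rm(r)$ satisfies
\[
a(2r)\le2C_0+\tfrac12a(r).
\]
It is bounded on $[r_0,2r_0]$, and therefore on $[r_0,\infty)$. Thus $m(r)\lesssim r^{-1}$, and the second inequality in \eqref{rec} gives $|V|\lesssim\jx^{-2}$.

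Next, rewrite \eqref{mild} as
\begin{equation}\label{two}
V=-\LL^{-1}\PP N-\LL^{-1}\PP\dv F,\qquad F=U_0\otimes V+V\otimes U_0+V\otimes V .
\end{equation}
The first term is $O(|x|^{-3})$ by \eqref{U0} and Proposition \ref{prop:N}. We now know that $|F|\lesssim\jx^{-3}$, so the second term is $O(|x|^{-3})$ by \eqref{dom} and Proposition \ref{prop:K}(iii).
\end{proof}

\subsubsection{The frequency-localized estimate}

\begin{proposition}\label{prop:dyadic}
If $\sigma\in C^{1,\gamma}(\mathbb S^3)$ with $0<\gamma\le1$, then
\[
|\psi(\lambda D)V(x)|\lesssim\lambda^\gamma\jx^{-3-\gamma}\qquad\text{for all }\lambda>0,\ x\in\R^4 .
\]
\end{proposition}

\begin{proof}
Let $|x|\le1$. Since $V$ is smooth and bounded, $|V(y)-V(x)|\lesssim|x-y|^\gamma$ for all $y$. As $\psi(\lambda D)V=k_{\lambda,0}*V$, the first two statements in \eqref{k} give the claim.

Let $|x|\ge1$, and put $N^{(s)}=s^{-3/2}N(\cdot/\sqrt s)$. By \eqref{two},
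\[
|\psi(\lambda D)V|\le\int_0^1|k_{\lambda,1-s}*N^{(s)}|\dd s+\int_0^1|\nabla k_{\lambda,1-s}|*|F_s|\dd s=:I+J .
\]
The bound \eqref{Nholder} is scale invariant, so it holds for $N^{(s)}$ uniformly in $s$. We subtract $N^{(s)}(x)$ inside the convolution and use \eqref{k} and Lemma \ref{lem:conv}:
\[
I(x)\lesssim\frac{\lambda^\gamma}{|x|^\gamma}\int\omega_\lambda(x-y)\big(|x|^{-3}+|y|^{-3}\big)\dd y\lesssim\lambda^\gamma|x|^{-3-\gamma}.
\]
By Proposition \ref{prop:decay}, $|F|\lesssim\jx^{-4}$. Hence $|F_s(y)|\lesssim\min(|y|^{-3},|y|^{-4})$ for $s\le1$. Since $\omega_\lambda(x)\le\lambda|x|^{-5}$, \eqref{split} gives $(\omega_\lambda*|F_s|)(x)\lesssim(1+\lambda)|x|^{-4}$. By the last bound in \eqref{k},
\[
J(x)\lesssim\frac{1+\lambda}{\lambda|x|^4}\int_0^1e^{-c(1-s)/\lambda^2}\dd s
\lesssim\frac{\min(\lambda,1)}{|x|^4}\le\lambda^\gamma|x|^{-3-\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
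Smoothness follows from Proposition \ref{prop:reg} and \eqref{ansatz}. The bounds \eqref{decay} follow from Proposition \ref{prop:decay}, \eqref{U0} and \eqref{v}. By \eqref{v} again,
\[
\dot\Delta_j\big(u(t)-e^{t\Delta}u_0\big)(x)=t^{-1/2}\big(\psi(\lambda D)V\big)(x/\sqrt t),\qquad\lambda=2^{-j}/\sqrt t ,
\]
so Proposition \ref{prop:dyadic} gives \eqref{dyadic}.

Finally, $|u(x,t)|\le C|x|^{-1}$, so $u(t)$ is bounded in $L^{4,\infty}$. For $x\ne0$, the map $t\mapsto u(x,t)$ is continuous on $[0,\infty)$; at $t=0$ this follows from \eqref{decay}. If $\zeta\in L^{4/3,1}$, then $|x|^{-1}\zeta\in L^1$, and $t\mapsto(u(t),\zeta)$ is continuous on $[0,\infty)$ by dominated convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J. L. Bona and Y. A. Li, \emph{Decay and analyticity of solitary waves}, J. Math. Pures Appl. \textbf{76} (1997), 377--430.

\bibitem{BP} Z. Bradshaw and P. Phelps, \emph{Spatial decay of discretely self-similar solutions to the Navier--Stokes equations}, Pure Appl. Anal. \textbf{5} (2023), 377--407; arXiv:2202.08352.

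\bibitem{BT} Z. Bradshaw and T.-P. Tsai, \emph{Forward discretely self-similar solutions of the Navier--Stokes equations II}, Ann. Henri Poincar\'e \textbf{18} (2017), 1095--1119; arXiv:1510.07504.

\bibitem{Br} L. Brandolese, \emph{Fine properties of self-similar solutions of the Navier--Stokes equations}, Arch. Ration. Mech. Anal. \textbf{192} (2009), 375--401.

\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. \textbf{58} (1979), 137--151.

\bibitem{CD} M. Colombo and L. De Rosa, \emph{Regularity in time of H\"older solutions of Euler and hypodissipative Navier--Stokes equations}, SIAM J. Math. Anal. \textbf{52} (2020), 221--238.

\bibitem{Ge} C. Gerhardt, \emph{Stationary solutions to the Navier--Stokes equations in dimension four}, Math. Z. \textbf{165} (1979), 193--197.

\bibitem{JS} H. Jia and V. \v Sver\'ak, \emph{Local-in-space estimates near initial time for weak solutions of the Navier--Stokes equations and forward self-similar solutions}, Invent. Math. \textbf{196} (2014), 233--265.

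\bibitem{KT} M. Korobkov and T.-P. Tsai, \emph{Forward self-similar solutions of the Navier--Stokes equations in the half space}, Anal. PDE \textbf{9} (2016), 1811--1827.

\bibitem{LMZ19} B. Lai, C. Miao and X. Zheng, \emph{Forward self-similar solutions of the fractional Navier--Stokes equations}, Adv. Math. \textbf{352} (2019), 981--1043.

\bibitem{LMZ21} B. Lai, C. Miao and X. Zheng, \emph{Global regularity of weak solutions to the generalized Leray equations and its applications}, Trans. Amer. Math. Soc. \textbf{374} (2021), 7449--7497.

\bibitem{LMZ} B. Lai, C. Miao and X. Zheng, \emph{Forward self-similar solutions of the Navier--Stokes equations in $\R^n$}, arXiv:2609.33316 (2026).

\bibitem{LZZ} B. Lai, R. Zhang and X. Zheng, \emph{Smooth forward self-similar solutions of the incompressible Navier--Stokes equations in high dimensions}, arXiv:2611.22463 (2026).

\bibitem{Ts} T.-P. Tsai, \emph{Forward discretely self-similar solutions of the Navier--Stokes equations}, Comm. Math. Phys. \textbf{328} (2014), 29--44.

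\end{thebibliography}

\end{document}
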